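\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{{\bf The McCuaig--Ota conjecture\\ holds for 4-connected graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex set $W$ of a $3$-connected graph $G$ is {\em contractible} if $G[W]$ is
connected and $G-W$ is $2$-connected. McCuaig and Ota conjectured in 1994 that, for
every $k$, all sufficiently large $3$-connected graphs have a contractible set of
exactly $k$ vertices; this is known only for $k\leq 5$. We prove that
(a) for every $k$, all sufficiently large $4$-connected graphs have such a set,
(b) so do all $4$-connected graphs of diameter at least $8k$, and
(c) every $3$-connected graph on $n$ vertices has at least $\frac n2-1$ nested
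contractible sets.
Examples show that the connectivity of $G-W$ in (a), the order of magnitude in (b), and
the bound in (c) cannot be improved. For graphs of connectivity exactly $3$ the
conjecture remains open.
\end{abstract}

\section{Introduction}

Unless stated otherwise, graphs are finite and simple, and our notation
follows~\cite{Diestel}. For a vertex set $X$ of a graph $G$, let $N(X)$ be the set of
vertices outside $X$ with a neighbor in $X$. We call $X$ {\em connected} if it is
nonempty and $G[X]$ is connected. A vertex set $W$ of a $3$-connected graph $G$ is
{\em contractible} if it is connected and $G-W$ is $2$-connected; for connected $W$,
this says that shrinking $W$ to one vertex leaves a $3$-connected graph. The
{\em order} of $W$ is $|W|$.

The contractible sets of order $2$ are the $3$-contractible edges. They exist in every
$3$-connected graph other than $K_4$~\cite{Tutte}, and their distribution is known in
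great detail, for instance along spanning trees and DFS trees~\cite{Foxes}. For larger
sets even existence is a problem. {\sc McCuaig} and {\sc Ota}~\cite{McCuaigOta}
conjectured that {\em for every $k$, every sufficiently large $3$-connected graph has a
contractible set of order $k$}. This has been confirmed for $k=3$~\cite{McCuaigOta},
$k=4$~\cite{Kriesell2000}, and $k=5$~\cite{Vlasova}. For arbitrary $k$, it holds for some
special classes, among them maximal planar graphs, $5$-connected graphs of bounded
degree~\cite{Kriesell2000}, and cubic graphs~\cite{Kriesell2007}. It also holds when the
minimum degree is at least $\lfloor\frac{2k+1}{3}\rfloor+2$~\cite{Karol}. We show that
one additional unit of connectivity suffices, whatever $k$ and the degrees are.

\begin{theorem}\label{T1}
For every $k\geq 1$ there is an $f(k)$ such that every $4$-connected graph on at least
$f(k)$ vertices has a contractible set of order $k$.
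\end{theorem}

{\sc Mader}~\cite{Mader2004} proved that every large $t$-connected graph contains $k$
vertices whose deletion leaves a $(t-2)$-connected graph. Theorem~\ref{T1} says that for
$t=4$ these vertices can be chosen to form a connected set. One cannot ask for a
$3$-connected remainder if $k\geq 2$ (cf.~\cite{Mader1988}). To see this, let $W$ be a
connected set of order $k$ in the square $G$ of a long cycle. If $W$ contains two
consecutive vertices of the cycle, then two consecutive vertices far from $W$ separate
$G-W$. Otherwise, $W$ contains both cycle neighbors of some vertex outside $W$, and this
vertex has degree at most $2$ in $G-W$.

Our proof gives $f(k)=2^{2^{O(k)}}$. In terms of the diameter, the bound is linear.

\begin{theorem}\label{T2}
Every $4$-connected graph of diameter at least $8k$ has a contractible set of order $k$.
\end{theorem}

This is optimal up to the constant: for $k\geq 3$, the square of a cycle of length $k+2$
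has diameter at least $\frac k4$ and is too small to have such a set.

The proofs count the orders that occur. We grow two families of contractible sets from a
common vertex, independently of each other. Both may skip orders, but planarity will
ensure that each of them attains more than half of the orders $1,\dots,k$. A member of
the first and a member of the second family then combine to a set of order exactly $k$.
This last step is {\sc Schnirelmann}'s pigeonhole argument from additive number theory.

We do not settle the conjecture for graphs of connectivity $3$, and at the end of
Section~\ref{Sfour} we point out the obstacle. The density $\frac12$ does, however,
occur in every $3$-connected graph.

\begin{theorem}\label{T3}
Every $3$-connected graph on $n$ vertices has contractible sets
$W_1\subsetneq\dots\subsetneq W_t$ with $t\geq\frac n2-1$.
\end{theorem}

Thus at least about half of all conceivable orders are attained. For comparison,
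{\sc Karpov}~\cite{Karpov} found a contractible set of order between $m$ and $2m-4$
whenever $m\geq 5$ and $n\geq 2m+1$, which gives logarithmically many orders.
Theorem~\ref{T3} is sharp for every cubic $3$-connected graph $G$: the cyclomatic
numbers of the $2$-connected graphs $G-W_i$ are positive and distinct, and none of them
exceeds the cyclomatic number $\frac n2-1$ of $G-v$, where $v\in W_1$.

\section{Contractible sets in 3-connected graphs}\label{Sthree}

Let $G$ be a $3$-connected graph. We call $H\subseteq V(G)$ {\em solid} if $G[H]$ is
$2$-connected or a $K_2$. An {\em $H$-ear} is a path of length at least $2$ that meets
$H$ exactly in its two endvertices. The following consequence of Menger's theorem will be
used without further reference: if $H$ is solid and $H\subsetneq K\subseteq V(G)$, then
$G[K]$ is $2$-connected if and only if every vertex of $K\setminus H$ is on an $H$-ear in
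$G[K]$.

\begin{lemma}\label{L1}
Let $G$ be a $3$-connected graph.
\begin{itemize}
\item[(i)] If $G[H]$ is $2$-connected, then the vertex set of every component of $G-H$
is contractible.
\item[(ii)] Let $U$ be contractible, let $v\in U$, and let $A_1,A_2$ be a partition of
$U\setminus\{v\}$ with no edge between $A_1$ and $A_2$. Then both sets $A_i\cup\{v\}$ are
contractible. If, moreover, $W_1,W_2$ are contractible and
$v\in W_i\subseteq A_i\cup\{v\}$ for $i=1,2$, then $W_1\cup W_2$ is contractible.
\end{itemize}
\end{lemma}

{\bf Proof.} Every vertex outside $H$ is on an $H$-ear, and the inner vertices of an
$H$-ear lie in a single component of $G-H$. This gives (i).

For (ii), set $H:=V(G)\setminus U$. All sets in question are connected, and the inner
vertices of an $H$-ear avoiding $v$ lie in a single $A_i$. Since $G-v$ is $2$-connected,
every vertex of $A_{3-i}$ is on such an ear, so $A_i\cup\{v\}$ is contractible. Since
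$G-W_i$ is $2$-connected, every vertex of $A_i\setminus W_i$ is on an $H$-ear whose inner
vertices are in $A_i\setminus W_i$. Hence $G-(W_1\cup W_2)$ is $2$-connected.\qed

A contractible set can be enlarged by a single vertex or by a path of vertices of degree
$2$ in its complement. This is the basic step behind nonseparating ear
decompositions~\cite{CheriyanMaheshwari,Schmidt}; see also~\cite[Lemma~3]{Kriesell2000}.
We need a version in which the new vertices come from a prescribed set $M$.

\begin{lemma}\label{L2}
Let $W$ be a contractible set of a $3$-connected graph $G$, let $H$ be a solid set
disjoint from $W$, and set $R:=V(G)\setminus(W\cup H)$. Suppose that a nonempty set
$M\subseteq R\cap N(W)$ meets every connected $Z\subseteq R$ with
$|N(Z)\setminus W|\leq 2$.

Then there is an $S\subseteq M$ such that $H':=V(G)\setminus(W\cup S)$ is solid and $S$
is the set of inner vertices of an $H'$-ear $P$. If $|S|\geq 2$, then every vertex of $S$
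has only its two neighbors on $P$ as neighbors outside $W$.
\end{lemma}

{\bf Proof.} Choose a maximal solid set $H'$ with
$H\subseteq H'\subseteq V(G)\setminus W$ such that $S:=V(G)\setminus(W\cup H')$ meets
$M$. By maximality, every $H'$-ear in $G-W$ contains all of $S\cap M$. As $G-W$ is
$2$-connected, there is such an ear $P$. Let $u_0$ and $u_{m+1}$ be its endvertices, and
let $u_1,\dots,u_m$ be the vertices of $S\cap M$ in their order from $u_0$ to $u_{m+1}$.

Consider a path $Q$ in $G-W$ of positive length, other than an edge of $G[H']$, with
both endvertices in $H'\cup\{u_1,\dots,u_m\}$ and all inner vertices in $S\setminus M$.
Its endvertices are not both in $H'$, since $Q$ would then be an $H'$-ear missing $u_1$.
If they are $u_i$ and $u_j$ with $1\leq i<j\leq m$, then $j=i+1$, for otherwise the walk
$u_0Pu_iQu_jPu_{m+1}$ contains an $H'$-ear missing $u_{i+1}$. Suppose that they are $u_i$
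and $z$, where $1\leq i\leq m$ and $z\in H'$. If $z\neq u_0$, then $u_0Pu_iQz$ contains
an $H'$-ear, which forces $i=m$. Symmetrically, $z\neq u_{m+1}$ forces $i=1$. Altogether,
\begin{equation}\label{Econs}
\text{if $m\geq 2$, then the endvertices of $Q$ are consecutive in $u_0,\dots,u_{m+1}$.}
\end{equation}

Let $Z$ be the vertex set of a component of $G[S\setminus M]$. Any two vertices of
$N(Z)\setminus W$ are the endvertices of a path $Q$ as above. Hence
$|N(Z)\setminus W|\leq 2$: for $m\geq2$ this follows from~(\ref{Econs}), and for $m=1$ it
holds because $Z$ has at most one neighbor in $H'$. So $Z$ meets $M$, which is absurd.
Therefore $S=\{u_1,\dots,u_m\}$, and the last assertion is~(\ref{Econs}) for single
edges $Q$.\qed

In the next proof, a chain with few members is turned into another chain with many
members. The construction imitates the way a canonical ordering of a planar
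graph~\cite{Kant} yields a Schnyder wood~\cite{Schnyder}, but it needs no planarity.

\medskip
{\bf Proof of Theorem~\ref{T3}.} Let $a,b$ be distinct neighbors of a vertex $c$.
Starting with $W_0:=\{a\}$, we apply Lemma~\ref{L2} repeatedly with $H:=\{b,c\}$ and
$M:=R\cap N(W)$. This $M$ is admissible: as $G$ is $3$-connected, every connected
$Z\subseteq R$ with $|N(Z)\setminus W|\leq 2$ has a neighbor in $W$, and this applies in
particular to the components of $G[R]$. We obtain
$W_0\subsetneq\dots\subsetneq W_t=V(G)\setminus\{b,c\}$, where the $t$ sets
$W_0,\dots,W_{t-1}$ are contractible. Each $S_i:=W_i\setminus W_{i-1}$ induces a path, and
each vertex of $S_i$ has a neighbor in $W_{i-1}$.

We arrange $V(G)\setminus\{a\}$ in a list. Begin with $c,b$, and for $i=t,t-1,\dots,1$
do the following. Let $x_i$ be the first vertex of the current list that has a neighbor
in $S_i$. By Lemma~\ref{L2}, $x_i$ is adjacent to an endvertex of the path $S_i$. Insert
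this path directly after $x_i$, beginning with that endvertex. The last inserted vertex
has a neighbor other than $x_i$ in the old list, and this neighbor comes later. So the
final list has the form $c,v_1,\dots,v_{n-3},b$. Every $v_\ell$ has a later neighbor, and
every $v_\ell\in S_i$ has an earlier neighbor outside $W_{i-1}$.

Call $j\in\{1,\dots,n-3\}$ {\em free} if $v_j$ is none of $x_1,\dots,x_t$. Since $x_t=c$,
at least $n-2-t$ indices are free. Fix a free $j$, and set $K:=\{a,c,v_1,\dots,v_j\}$.
We claim that every $v_\ell\in S_i\cap K$ has a neighbor in $W_{i-1}\cap K$. This is
clear if $v_\ell$ is adjacent to $a$. Otherwise $v_\ell$ has a neighbor in some $S_h$ with
$h<i$. If $x_h\neq v_\ell$, then $S_h$ was inserted before $v_\ell$, and we are done. If
$x_h=v_\ell$, then $\ell<j$. In this case $v_{\ell+1}$ is the first vertex of the last
path that was inserted directly after $v_\ell$, so it is a neighbor as desired.

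Iterating the claim, we find a path in $G[K]$ from $v_\ell\in S_i$ to $a$ whose other
vertices are in $W_{i-1}$. Following earlier neighbors, we find a path in $G[K]$ from
$v_\ell$ to $c$ that avoids $W_{i-1}$. Thus $v_\ell$ is on an $\{a,c\}$-ear, and $G[K]$ is
$2$-connected. Its complement $\{v_{j+1},\dots,v_{n-3},b\}$ is connected, as every
$v_\ell$ has a later neighbor. The free indices therefore give a second chain of at least
$n-2-t$ contractible sets, and one of our two chains has at least $\frac n2-1$
members.\qed

\section{Contractible sets with a planar quotient}\label{Sflat}

For a contractible set $U$ of $G$, let $G_U$ be the multigraph obtained by contracting
$V(G)\setminus U$ to a single vertex $\infty$, where loops are deleted and parallel edges
are kept. We call $U$ {\em flat} if $G_U$ is planar. The following lemma is the core of
the paper. It provides a chain that has density $\frac12$ in each of its initial
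segments.

\begin{lemma}\label{L3}
Let $U$ be a flat contractible set of a $4$-connected graph $G$, and let $v\in U$ have a
neighbor outside $U$. Then there are contractible sets
$\{v\}=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_t=U$ such that $|W_i|\leq 2i$ for all
$i\geq1$.
\end{lemma}

{\bf Proof.} Set $H:=V(G)\setminus U$. Draw $G_U$ in the sphere, and fix an edge $e_0$
between $v$ and $\infty$. As the sets $W_0,W_1,\dots$ are constructed, we contract them
one after another in the drawing, deleting loops. This puts the edges leaving the current
set $W$ in a cyclic order. Reading this order from $e_0$ on, and keeping only the edges
that end in $U\setminus W$, we get the {\em list} of $W$.

\medskip
{\bf Claim 1.} Let $Z\subseteq U\setminus W$ be a connected set with a neighbor in $W$
such that $G-(W\cup Z)$ is connected. Then the edges between $W$ and $Z$ form a segment
of the list of $W$. The list of $W\cup Z$ arises by replacing this segment with the edges
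between $Z$ and $U\setminus(W\cup Z)$, in some order.

\medskip
Contract $W$, $Z$, and the rest to three vertices $w$, $z$, and $y$. Any two edges between
$w$ and $z$ form a closed curve, and $y$ lies on only one of its sides. Hence the edges
between $w$ and $z$ are consecutive around $w$ and around $z$. Since $e_0$ is not among
them, they form a segment of the list. Contracting one of them and deleting the others
puts the edges between $z$ and $y$ in their place, which proves Claim~1.

\medskip
We maintain the following properties of $W_i$, where $m_i:=|W_i|-1-i$ is the number of
orders skipped so far.
\begin{itemize}
\item[(a)] For each $w\in W_i$, the edges of the list that are incident with $w$ form a
(possibly empty) segment, called the {\em run} of $w$.
\item[(b)] $\pi_i+2m_i\leq 2i+2$, where $\pi_i$ is the sum of $\min\{2,|\rho|\}$ over all
runs $\rho$.
\item[(c)] $m_i\leq\max\{i-1,0\}$.
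\end{itemize}
They hold for $W_0=\{v\}$, and (c) gives $|W_i|\leq 2i$ for $i\geq 1$. Suppose that
$W:=W_i\neq U$ has been constructed. Let $M$ be the set of those vertices of
$U\setminus W$ that are incident with the first or the last edge of some run. Since $U$
is connected, $M$ is nonempty.

\medskip
{\bf Claim 2.} $M$ meets every connected $Z\subseteq U\setminus W$ with
$|N(Z)\setminus W|\leq2$.

\medskip
As $|H|\geq 3$, the set $N(Z)$ separates $Z$ from some vertex of $H$. So $|N(Z)|\geq 4$,
and $Z$ has at least two neighbors in $W$. Every component of $G-(W\cup Z)$ contains a
neighbor of $Z$. The component containing $H$ contains two, since $G-W$ has no cutvertex.
Hence $G-(W\cup Z)$ is connected. By Claim~1, the edges between $W$ and $Z$ form a
segment. This segment meets at least two runs, so it contains the last edge of a run.
This proves Claim~2.

\medskip
Take $S\subseteq M$ from Lemma~\ref{L2}, and set $r:=|S|$. Then $W_{i+1}:=W\cup S$ is a
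contractible subset of $U$, and $m_{i+1}=m_i+r-1$. By Claim~1, the edges between $W$ and
$S$ form a segment $\sigma$, which is replaced in the new list by edges incident with
$S$. As $\sigma$ contains the first or the last edge of a run, no run has edges both
before and after $\sigma$. So whatever remains of an old run is still a segment. If $r=1$,
the new edges form a single run. If $r\geq2$, there are at most two new edges, one at
each end of the path $S$. In both cases (a) is preserved, and the new runs contribute at
most $2$ to $\pi_{i+1}$. For $r=1$, this yields (b) and (c) as well.

Let $r\geq 2$. Every $p\in S$ has exactly two neighbors outside $W$, and hence at least
two in $W$. Since $G-(W\cup\{p\})$ is connected, Claim~1 shows that the edges between $W$
and $p$ are consecutive; they belong to distinct runs, as $G$ is simple. So $\sigma$ is a
concatenation of $r$ segments of length at least $2$, each of which meets every run at
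most once. It follows that every run has at most two edges in $\sigma$. It also follows
that the first and the last edge of $\sigma$ belong to two distinct runs that have no
further edge in $\sigma$. All other runs meeting $\sigma$ are contained in $\sigma$. They
contribute $|\sigma|-2\geq 2r-2$ to $\pi_i$ and nothing to $\pi_{i+1}$. Consequently,
\[
\pi_{i+1}\leq\pi_i-(2r-2)+2\qquad\text{and}\qquad \pi_i\geq (2r-2)+2 .
\]
The first inequality gives $\pi_{i+1}+2m_{i+1}\leq\pi_i+2m_i+2$, and thus (b). The second
one gives $2m_{i+1}=2m_i+2r-2\leq 2m_i+\pi_i-2\leq 2i$, and thus (c).\qed

Flat sets will be supplied by the two paths theorem.

\begin{theorem}\emph{\cite{Seymour,Thomassen}}\label{Ttwo}
Let $a,c,b,c'$ be distinct vertices of a graph $\Gamma$ such that every nonempty set
$Z\subseteq V(\Gamma)\setminus\{a,c,b,c'\}$ has at least four neighbors outside $Z$. Then
$\Gamma$ contains an $a,b$-path and a $c,c'$-path that are disjoint, or $\Gamma$ can be
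drawn without crossings in a closed disc with $a,c,b,c'$ on the boundary in this cyclic
order.
\end{theorem}

The structure in the next lemma is essentially a {\em nonseparating planar chain} in the
sense of {\sc Curran}, {\sc Lee}, and {\sc Yu}~\cite{CurranLeeYu}; see
also~\cite{KawarabayashiLeeYu}. We include a proof of the form needed here.

\begin{lemma}\label{L4}
Let $s,t$ be distinct vertices of a $4$-connected graph $G$, and let $U$ be an inclusion
minimal contractible set containing $s$ and $t$. Then $U$ is flat. Moreover, there are
vertices $s=a_0,a_1,\dots,a_m=t$ in $U$ such that each of $a_1,\dots,a_{m-1}$ separates
$s$ from $t$ in $G[U]$ and, for $1\leq i\leq m$, either $a_{i-1}a_i\in E(G)$ or there is a
connected set $Y\subseteq U$ with $|N(Y)|=4$ and $a_{i-1},a_i\in N(Y)$.
\end{lemma}

{\bf Proof.} Set $H:=V(G)\setminus U$. We first observe that
\begin{equation}\label{Emeet}
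\text{every $H$-ear meets every $s,t$-path of $G[U]$.}
\end{equation}
Otherwise we could add the ear to $H$, and Lemma~\ref{L1}(i) would give a smaller
contractible set containing the path.

Let $B_1,\dots,B_m$ be the vertex sets of the blocks of $G[U]$ that contain the edges of
an $s,t$-path, in their natural order. Let $a_i$ be the common vertex of $B_i$ and
$B_{i+1}$. A component of $G[U]-(B_1\cup\dots\cup B_m)$ would have just one neighbor in
$U$ and, by~(\ref{Emeet}), at most one in $H$, which is impossible. So
$U=B_1\cup\dots\cup B_m$.

Fix $i$, write $a:=a_{i-1}$, $b:=a_i$, and $Y:=B_i\setminus\{a,b\}$, and suppose that
$Y\neq\emptyset$. Then $G[B_i]$ contains two internally disjoint $a,b$-paths $P_1,P_2$,
and $N(Y)\cap U=\{a,b\}$. By~(\ref{Emeet}), every $H$-ear with inner vertices in $Y$ meets
every $a,b$-path of $G[B_i]$. As $G$ is $4$-connected, every component of $G[Y]$ has at
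least two neighbors in $H$, so it contains the inner vertices of an $H$-ear. Hence
$ab\notin E(G)$, and every component of $G[Y]$ contains the inner vertices of $P_1$. In
particular, $Y$ is connected.

From each vertex of $N(Y)\cap H$, follow a path through $Y$ until it first meets an inner
vertex of $P_1$ or $P_2$. If two of these paths ended on the same $P_j$, then their union
with $P_j-\{a,b\}$ would contain an $H$-ear disjoint from $P_{3-j}$. Therefore
$N(Y)=\{a,b,c,c'\}$ for two vertices $c,c'\in H$.

Let $\Gamma$ be the graph on $Y\cup N(Y)$ formed by the edges incident with $Y$. It
satisfies the assumption of Theorem~\ref{Ttwo}, as $G$ is $4$-connected, and
(\ref{Emeet}) excludes the first alternative. So $\Gamma$ has a drawing in a disc with
$a,c,b,c'$ on the boundary. Join these four vertices to a new vertex $\infty$ outside the
disc, and contract the edges $\infty c$ and $\infty c'$. We see that
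$G_U[B_i\cup\{\infty\}]$, with the edges $\infty a_{i-1}$ and $\infty a_i$ added, is
planar. This is also true if $Y=\emptyset$, in which case $ab\in E(G)$. Gluing these $m$
planar graphs along the edges $\infty a_1,\dots,\infty a_{m-1}$ preserves planarity, so
$U$ is flat.\qed

We now combine two chains.

\begin{lemma}\label{L5}
Let $k\geq 2$, let $U$ be a contractible set of a $4$-connected graph $G$, and let
$v\in U$. Suppose that $s_1,s_2$ lie in distinct components of $G[U]-v$ and that both
have distance at least $k-1$ from $v$ in $G[U]$. Then $G$ has a contractible set of order
$k$.
\end{lemma}

{\bf Proof.} Partition $U\setminus\{v\}$ into sets $A_1\ni s_1$ and $A_2\ni s_2$ with no
edge between them, and let $i\in\{1,2\}$. By Lemma~\ref{L1}(ii), there is an inclusion
minimal contractible set $U_i\subseteq A_i\cup\{v\}$ containing $v$ and $s_i$. It has at
least $k$ vertices, it is flat by Lemma~\ref{L4}, and $v$ has a neighbor in $A_{3-i}$. So
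Lemma~\ref{L3} gives a chain $\{v\}=W_0\subsetneq\dots\subsetneq W_t=U_i$ with
$2t\geq|U_i|\geq k$, whose members $W_0,\dots,W_{\lfloor k/2\rfloor}$ have order at most
$k$. Let $D_i$ be the set of the numbers $|W_j|-1$ with $0\leq j\leq\lfloor k/2\rfloor$.

The sets $D_1$ and $\{k-1-d:\,d\in D_2\}$ are subsets of $\{0,\dots,k-1\}$ with more than
$\frac k2$ elements each. Hence $d_1+d_2=k-1$ for some $d_1\in D_1$ and $d_2\in D_2$. The
corresponding members of the two chains have only $v$ in common. Their union has order
$k$, and it is contractible by Lemma~\ref{L1}(ii).\qed

\section{Contractible sets in 4-connected graphs}\label{Sfour}

Every single vertex is contractible, so we assume $k\geq 2$ throughout this section. It
remains to find the configuration of Lemma~\ref{L5}, or a star that can be contracted.
We begin with graphs of large diameter.

\medskip
{\bf Proof of Theorem~\ref{T2}.} Let $x,y$ be vertices at distance $D\geq 8k$, and let
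$\lambda(z)$ denote the distance from $x$ to $z$ in $G$. Take three internally disjoint
$x,y$-paths. Two of them form a cycle $C$. Let $s$ and $t$ be the neighbors of $x$ and
$y$, respectively, on the third one. By Lemma~\ref{L1}(i), there is an inclusion minimal
contractible set $U$ that contains $s,t$ and is disjoint from $C$. Take $a_0,\dots,a_m$
from Lemma~\ref{L4}; then $\lambda(a_0)=1$ and $\lambda(a_m)\geq D-1$.

If $k\leq\lambda(a_i)\leq D-k$ for some $i$, then Lemma~\ref{L5} applies to $U$, $a_i$,
$s$, and $t$. So we may assume that $\lambda(a_{i-1})<k$ and $\lambda(a_i)>D-k$ for some
$i$. These two vertices are nonadjacent. Hence there is a connected set $Y\subseteq U$
with $N(Y)=\{a_{i-1},a_i,c,c'\}$.

There are at least $4k+1$ integers $j$ with $2k\leq j\leq D-2k$. At most $2(2k-1)$ of them
differ by less than $k$ from $\lambda(c)$ or from $\lambda(c')$; choose another one as
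$j$. There is a $p\in Y$ with $\lambda(p)=j$, because some $a_{i-1},a_i$-path has all its
inner vertices in $Y$. There is also a $q\in V(C)$ with $\lambda(q)=j$. Both $p$ and $q$
have distance at least $k$ from $N(Y)$, and $q\notin Y$.

Now take four internally disjoint $p,q$-paths. Each of them contains exactly one vertex
of $N(Y)$. The union of three of them is $2$-connected. By Lemma~\ref{L1}(i), the inner
vertices of the fourth path lie in a contractible set $U'$ that avoids the other three.
So $U'\cap N(Y)$ consists of one vertex $v$. In $G[U']$, this vertex separates the
neighbors of $p$ and of $q$ on the fourth path, and both have distance at least $k-1$
from $v$. Hence Lemma~\ref{L5} applies.\qed

The next lemma deals with vertices of large degree. Set $g(d):=3k^4d^2$.

\begin{lemma}\label{L6}
If a vertex $h$ of a $4$-connected graph $G$ has at least $g(d)$ neighbors of degree at
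most $d$, for some $d\geq 1$, then $G$ has a contractible set of order $k$.
\end{lemma}

{\bf Proof.} Let $L$ be the set of these neighbors. Choose a maximal $X\subseteq L$ such
that $|X|\leq k-1$ and $F:=G-h-X$ is $2$-connected. If $|X|=k-1$, then $X\cup\{h\}$ is as
desired. So let $|X|\leq k-2$, and set $B:=N(X)\setminus\{h\}$. Then $|B|\leq kd$.

By the choice of $X$, every $u\in L\setminus X$ belongs to a separating set $\{u,u'\}$ of
$F$. Each component of $F-\{u,u'\}$ meets $B$, since $\{u,u',h\}$ does not separate $G$.
Now $|L\setminus X|\geq 2k^4d^2$, whereas $B$ contains at most $\frac12k^2d^2$ pairs.
Hence there are $p,q\in B$ that are separated by $\{u,u'\}$ in $F$ for at least $4k^2$
vertices $u\in L\setminus X$. Let $P,P'$ be internally disjoint $p,q$-paths in $F$, and
set $C:=P\cup P'$. For each such $u$, one of $u,u'$ is an inner vertex of $P$ and the
other one is an inner vertex of $P'$. By symmetry, we may assume that a set $M$ of at
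least $2k^2$ of these vertices $u$ lies on $P$.

For each $x\in X$, choose a path $Q_x$ in $G-h$ from $x$ to $C$ that meets $C$ only in its
last vertex $e_x$. The vertices $e_x$ cut $P$ into at most $k-1$ subpaths, one of which
contains $2k+1$ vertices $u_0,\dots,u_{2k}$ of $M$, in this order. Let $I$ be the set of
inner vertices of $u_0Pu_{2k}$; it contains no $e_x$. Adding the path $u_0hu_{2k}$ to
$C-I$ gives a cycle $C'$, and each $hxQ_x$ is a $V(C')$-ear avoiding $I$. So $C'$ and
these ears form a $2$-connected graph. By Lemma~\ref{L1}(i), $I$ lies in a contractible
set $U$ disjoint from this graph. In particular, $U\subseteq V(F)\setminus V(P')$.

For $1\leq i<j<\ell\leq 2k-1$, the vertex $u_j$ separates $u_i$ from $u_\ell$ in $G[U]$.
Indeed, a $u_i,u_\ell$-path in $G[U]-u_j$ would, together with $pPu_i$ and $u_\ell Pq$,
connect $p$ to $q$ in $F-\{u_j,u_j'\}$. It follows that $u_k$ separates $u_1$ from
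$u_{2k-1}$ in $G[U]$ and has distance at least $k-1$ from both. Hence Lemma~\ref{L5}
applies.\qed

To see that one of the two cases must occur, we pass to a sparse subgraph.

\begin{theorem}\emph{\cite{Mader1972}, see also \cite[Section~2]{KriesellSurvey}}
\label{Tsparse}
Every $4$-connected graph on $n$ vertices has a $4$-connected spanning subgraph with
fewer than $4n$ edges.
\end{theorem}

{\bf Proof of Theorem~\ref{T1}.} Set $D:=8k$ and $d_0:=16$, and define
\[
d_i:=32D\cdot g(d_0)\cdots g(d_{i-1})\quad(1\leq i\leq D),\qquad
f(k):=d_0d_1\cdots d_D .
\]
As $d_{i+1}=3k^4d_i^3$ for $i\geq1$, we have $f(k)=2^{2^{O(k)}}$. Let $G$ be a
$4$-connected graph on $n\geq f(k)$ vertices. A contractible set of a spanning subgraph is
contractible in $G$, so by Theorem~\ref{Tsparse} we may assume that $G$ has fewer than
$4n$ edges. Then, for every $d\geq1$, fewer than $8n/d$ vertices have degree larger than
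$d$. By Lemma~\ref{L6}, we may also assume that every vertex has fewer than $g(d)$
neighbors of degree at most $d$.

Call a path $x_0x_1\dots x_i$ with $1\leq i\leq D$ {\em bad} if $x_j$ has degree at most
$d_j$ for all $j<i$, while $x_i$ has degree larger than $d_i$. Choosing its vertices in
the order $x_i,x_{i-1},\dots,x_0$, we see that the number of bad paths of length $i$ is at
most
\[
\frac{8n}{d_i}\cdot g(d_{i-1})\cdots g(d_0)=\frac{n}{4D}.
\]
So at most $\frac n4$ vertices are the first vertex of a bad path. More than $\frac n2$
vertices have degree at most $d_0$, and we choose among them a vertex $x_0$ at which no
bad path starts. By induction on $i\leq D$, every vertex at distance $i$ from $x_0$ has
degree at most $d_i$. Hence at most $1+d_0+d_0d_1+\dots+d_0\cdots d_{D-1}<f(k)$ vertices
are within distance $D$ of $x_0$. Thus $G$ has diameter larger than $8k$, and
Theorem~\ref{T2} completes the proof.\qed

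The main obstacle in graphs of connectivity $3$ is that Lemma~\ref{L3} fails for them.
Take a triangle $vxy$ of the octahedron, subdivide $xy$ many times, and join the new
vertices to $v$. The resulting graph is planar and $3$-connected, and $v$ together with
the new vertices forms a contractible set $U$. No contractible set lies strictly between
$\{v\}$ and $U$. Here all small orders are attained by subpaths of the subdivided edge
instead, in line with the two complementary chains in the proof of Theorem~\ref{T3}. We
do not know how to exploit this trade-off for one prescribed order in general.

\end{document}
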